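\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dom}{Dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}

\title[A short proof of the quadratic obstructions]{A short proof of the quadratic obstructions for the 1D Schrödinger equation with bilinear control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schrödinger equation on an interval, with Dirichlet conditions and a scalar bilinear control, near its ground state. Bournissou proved that, if the linearized system loses a direction and the first nonzero quadratic coefficient is the $n$-th one, then the state drifts along this direction by an amount comparable to the squared $H^{-n}$-norm of the control. This rules out small-time local controllability with controls small in $W^{-1,\infty}$ for $n=1$, and in $H^{2n-3}$ for $n\geq 2$.

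We give a shorter proof, for every $n$ and under the same hypotheses. The state is expanded to first order only, and one energy estimate bounds the error. An explicit correction of the lost coordinate then solves a scalar ODE whose source term displays the drift, with its exact constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The control system}
For $T>0$, a real control $u\in L^2(0,T)$ and a fixed dipolar moment $\mu\in H^3((0,1),\R)$, the wave function of a particle in an infinite well obeys
\begin{equation}\label{S}
\left\{
\begin{array}{ll}
i\partial_t\psi=-\partial_x^2\psi-u(t)\mu(x)\psi, \quad & (t,x)\in(0,T)\times(0,1),\\
\psi(t,0)=\psi(t,1)=0, & t\in(0,T).
\end{array}
\right.
\end{equation}

\subsection{Functional setting}
We write $\langle f,g\rangle:=\int_0^1 f\bar g$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(0,1)$. The symbols $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are reserved for the norms of $L^2(0,T)$ and $L^\infty(0,T)$. The operator $A:=-\partial_x^2$, with domain $H^2\cap H^1_0(0,1)$, has eigenvalues $\lambda_j:=(j\pi)^2$ and orthonormal eigenfunctions $\varphi_j:=\sqrt2\sin(j\pi\,\cdot)$, $j\in\N^*$. We set $H^s_{(0)}:=\dom(A^{s/2})$.

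Throughout, $\psi$ is the solution of \eqref{S} with $\psi(0)=\varphi_1$, and $\psi_1(t):=e^{-i\lambda_1t}\varphi_1$ is the ground state. The primitives of the control are $u_0:=u$ and $u_{p+1}(t):=\int_0^tu_p$. The $W^{-1,\infty}$-norm of $u$ is $\|u_1\|_\infty$.

\subsection{Hypotheses on the dipolar moment}
Fix $K,n\in\N^*$ and define the real numbers
\begin{gather*}
m_j:=\langle\mu\varphi_1,\varphi_j\rangle,\qquad
c_j:=m_j\langle\mu\varphi_K,\varphi_j\rangle,\\
\omega_j:=\lambda_j-\lambda_1,\qquad
\sigma_j:=\omega_j-\tfrac12\omega_K,\qquad
\nu_j:=\omega_j(\omega_j-\omega_K).
\end{gather*}
In this notation, the hypotheses and the coefficients $A^p_K$ of \cite{B23} read as follows.

\smallskip\noindent
\textbf{(H1)} $m_K=0$.

\smallskip\noindent
\textbf{(H2)} $\sum_j j^{4n}|c_j|<\infty$, and the numbers $A^p_K:=\sum_j\sigma_j\nu_j^{p-1}c_j$ satisfy
\[
A^1_K=\dots=A^{n-1}_K=0,\qquad A^n_K\neq0.
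\]
Both are assumed in the whole paper.

\subsection{Main result}

\begin{defi}\label{def:STLC}
Given normed spaces $E_T$ of real functions on $[0,T]$, equation \eqref{S} is \emph{$E$-STLC} (small-time locally controllable around the ground state) if some $s\in\N$ has the following property. For all $T,\varepsilon>0$, each $\psi_f$ with $\|\psi_f\|=1$ that is close enough to $\psi_1(T)$ in $H^s_{(0)}$ equals $\psi(T)$ for some $u\in L^2(0,T)\cap E_T$ with $\|u\|_{E_T}<\varepsilon$.
\end{defi}

Set $N(u):=\|u_1\|_\infty$ if $n=1$, and $N(u):=\|u\|_{H^{2n-3}(0,T)}$ if $n\geq2$.

\begin{thm}\label{thm:main}
Under {\rm(H1)} and {\rm(H2)}, equation \eqref{S} is not $W^{-1,\infty}$-STLC if $n=1$, and not $H^{2n-3}$-STLC if $n\geq2$.

Moreover, there is $C>0$ with the following property. For each $\alpha\in(0,|A^n_K|)$ there is $T^*>0$, and for each $T\in(0,T^*)$ there is $\eta>0$, such that every $u\in L^2(0,T)$ with $N(u)\leq\eta$ satisfies
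\begin{equation}\label{drift}
-\sign(A^n_K)\,\Im\langle\psi(T),\varphi_Ke^{-i\lambda_1T}\rangle
\geq\alpha\|u_n\|_2^2-C\|(\psi-\psi_1)(T)\|^2 .
\end{equation}
\end{thm}

This is Bournissou's theorem \cite[Theorem 1.3]{B23}, where it is stated for $\alpha<|A^n_K|/4$. Our contribution is the proof, which rests on two observations.
\begin{itemize}
\item After a gauge transformation, the error of the \emph{first-order} approximation solves an equation with a skew-symmetric generator. Its $L^2$-norm is therefore at most a constant times $\|u_1\|_2^2$. In the equation of the lost coordinate this error is multiplied by $u_1$, so its contribution is already cubic.
\item One identity for a scalar oscillator, summed over the modes, telescopes. It gives an explicit function $V$, a quadratic correction of the lost coordinate, such that $\dot V+i\omega_KV$ equals $-iA^n_Ku_n^2$ up to terms with negligible integral.
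\end{itemize}

Section~\ref{sec:scalar} contains the scalar identity, and Section~\ref{sec:wp} the gauge transformation. The two observations are carried out in Sections~\ref{sec:error} and~\ref{sec:quad}, and Section~\ref{sec:proof} concludes. Apart from elementary semigroup theory, the only result we quote is a classical interpolation inequality.

\subsection{State of the art}

\noindent\textit{Controllability results.}
Local exact controllability of \eqref{S} in regular spaces goes back to Beauchard \cite{B05}. Beauchard and Laurent \cite{BL10} derived it from the linear test, using a smoothing effect, when $|m_j|\geq c/j^3$ for all $j$. For global approximate controllability, see for instance \cite{CMSB09,N09}.

\medskip\noindent\textit{Quadratic obstructions.}
The drift of order $n=1$ was found by Coron \cite{C06} for a moving well, and by Beauchard and Morancey \cite{BM14} for general $\mu$. Beauchard and Marbach obtained the drifts of all integer orders for ODEs \cite{BM18,BM22} and for a parabolic equation \cite{BM20}. Bournissou \cite{B23} did so for \eqref{S}, and showed in \cite{B22} that for $n=3$ a cubic term can restore controllability when the controls are only small in $H^2$. Gherdaoui \cite{G25} extended Theorem~\ref{thm:main} to several controls, following the scheme of \cite{B23}. Beauchard, Marbach and Perrin \cite{BMP25} treated Neumann conditions. They use Fourier analysis of the quadratic form and energy estimates for an auxiliary system, and state their first drift in a two-sided form like \eqref{key} below.

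\medskip\noindent\textit{Comparison with the earlier proofs.}
In \cite{B23,G25}, the original and the gauge-transformed states are both expanded to second order. The cubic remainder is bounded in a weak sense, through two Duhamel iterations and a duality argument, and is then transferred back to the original state. The quadratic term is studied through a kernel in two time variables. None of these steps is needed here, nor is the well-posedness theory in $H^3_{(0)}$.

Several ingredients are borrowed. The gauge transformation comes from \cite{C06,BM14}. Our use of Bessel's inequality is a special case of the smoothing effect of \cite{BL10}. The energy method is applied to the zeroth-order error in \cite[Proposition 4.7]{B23}; we apply it one order higher. Identity \eqref{quad} is a pointwise, one-mode form of the integrations by parts in \cite[Proposition 3.3]{BM20} and \cite[Proposition 5.1]{B23}, and correcting a coordinate by quadratic terms is in the spirit of \cite{BM18}. The Vandermonde argument and the final interpolation are those of \cite{B23}, with a shorter count of the nonzero $c_j$.

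\section{A scalar counterpart}\label{sec:scalar}

Let $D:=\frac{d}{dt}+i\omega_K$. For $j\geq1$ and $p\geq0$, set
\[
z_{j,p}(t):=\int_0^te^{-i\omega_j(t-s)}u_p(s)\,ds,
\quad\text{so that}\quad
\dot z_{j,p}=u_p-i\omega_jz_{j,p}
\quad\text{and}\quad
|z_{j,p}|\leq\sqrt T\|u_p\|_2 .
\]

\begin{lem}
For all $j\geq1$ and $p\geq0$,
\begin{align}
z_{j,p}&=u_{p+1}-i\omega_jz_{j,p+1},\label{lin}\\
u_pz_{j,p}&=D\big(u_{p+1}z_{j,p}-\tfrac12u_{p+1}^2\big)+i\sigma_ju_{p+1}^2+\nu_ju_{p+1}z_{j,p+1}.\label{quad}
\end{align}
\end{lem}

\begin{proof}
The first identity is an integration by parts. For the second, the product rule gives
\[
D\big(u_{p+1}z_{j,p}-\tfrac12u_{p+1}^2\big)
=u_pz_{j,p}-i(\omega_j-\omega_K)u_{p+1}z_{j,p}-\tfrac i2\omega_Ku_{p+1}^2,
\]
and we insert \eqref{lin} in the middle term on the right.
\end{proof}

Iterating \eqref{lin} gives, for $0\leq p<n$,
\begin{equation}\label{iter}
z_{j,p}=\sum_{q=p+1}^n(-i\omega_j)^{q-p-1}u_q+(-i\omega_j)^{n-p}z_{j,n}.
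\end{equation}

\begin{rem}
Consider the model $\dot z=u-i\omega_jz$, $Dw=-uz$, started from the origin. By \eqref{quad} with $p=0$,
\[
D\big(w+u_1z-\tfrac12u_1^2\big)=-i\sigma_ju_1^2-\nu_ju_1z_{j,1}.
\]
The first term on the right is a drift, while the second has $L^1$-norm at most $|\nu_j|T\|u_1\|_2^2$. In the PDE the modes add up and the first $n-1$ drifts cancel, so the identity has to be repeated.
\end{rem}

\section{Well-posedness and the auxiliary system}\label{sec:wp}

Let $X:=C^0([0,T],\dom A)\cap H^1((0,T),L^2(0,1))$. If $f\in L^2((0,T),\dom A)$, then $t\mapsto\int_0^te^{-iA(t-s)}f(s)\,ds$ belongs to $X$. Multiplication by $\mu$ is bounded on $\dom A$, so Picard iteration in Duhamel's formula yields a unique solution $\psi\in X$, as in \cite{BMS82}. It satisfies \eqref{S} in $L^2(0,1)$ for almost every $t$, and $\|\psi(t)\|=1$. All the computations below involve only such strong solutions.

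Define $Bf:=2\mu'f'+\mu''f$. This operator is bounded from $H^1$ to $L^2$. An integration by parts gives $\langle Bf,g\rangle=-\langle f,Bg\rangle$ for $f,g\in H^1_0$. On $\dom A$ we have $B=\mu A-A\mu$, hence
\begin{equation}\label{Bcoef}
\langle B\varphi_k,\varphi_j\rangle=(\lambda_k-\lambda_j)\langle\mu\varphi_k,\varphi_j\rangle .
\end{equation}
Since $2\mu'^2=B\mu-\mu B$, Parseval's identity and \eqref{Bcoef} give the classical sum rule
\begin{equation}\label{sumrule}
\langle\mu'^2\varphi_1,\varphi_K\rangle
=-\tfrac12\langle\mu\varphi_1,B\varphi_K\rangle-\tfrac12\langle B\varphi_1,\mu\varphi_K\rangle
=\sum_j\sigma_jc_j=A^1_K .
\end{equation}

The auxiliary state $\theta(t):=e^{i\lambda_1t}e^{-iu_1(t)\mu}\psi(t)$ belongs to $X$ and has norm $1$. Because $e^{-iu_1\mu}Ae^{iu_1\mu}=A-iu_1B+u_1^2\mu'^2$, it solves
\begin{equation}\label{theta}
\partial_t\theta=-i(A-\lambda_1)\theta-u_1B\theta-iu_1^2\mu'^2\theta,\qquad\theta(0)=\varphi_1 .
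\end{equation}
Its first-order term is
\[
\zeta(t):=i\int_0^tu(s)\,e^{-i(A-\lambda_1)(t-s)}(\mu\varphi_1)\,ds-iu_1(t)\mu\varphi_1 .
\]
As $\mu\varphi_1\in\dom A$ and $(A-\lambda_1)(\mu\varphi_1)=-B\varphi_1$, we have $\zeta\in X$ and
\begin{equation}\label{zeta}
\partial_t\zeta=-i(A-\lambda_1)\zeta-u_1B\varphi_1,\qquad\zeta(0)=0 .
\end{equation}
By the definition of $\zeta$ and \eqref{lin},
\begin{equation}\label{zetacoef}
\langle\zeta,\varphi_j\rangle=im_j(z_{j,0}-u_1)=\omega_jm_jz_{j,1}.
\end{equation}

\section{Error estimate for the first-order expansion}\label{sec:error}

From now on, $0<T\leq2/\pi$ and $\|u_1\|_\infty\leq1$; in particular $\|u_1\|_{L^1}\leq\|u_1\|_2\leq1$. The notation $\OO(Y)$ stands for a number, or an element of $L^2(0,1)$, of size at most $CY$, where $C$ depends only on $\mu$, $K$ and $n$.

\begin{prop}\label{prop:energy}
Let $r:=\theta-\varphi_1-\zeta$. For all $t\in[0,T]$,
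\[
\|\zeta(t)\|_{H^1}=\OO(\|u_1\|_2)
\qquad\text{and}\qquad
\|r(t)\|=\OO(\|u_1\|_2^2).
\]
\end{prop}

\begin{proof}
Since $\mu\in H^3$, we have $B\varphi_1\in H^1$, and one integration by parts gives $\omega_jm_j=-\langle B\varphi_1,\varphi_j\rangle=\OO(1/j)$. The $\omega_j$ are distinct integer multiples of $\pi^2$, so the functions $s\mapsto e^{-i\omega_js}$ are orthogonal in $L^2(0,2/\pi)$. By \eqref{zetacoef} and Bessel's inequality for $u_1\mathbf 1_{(0,t)}$,
\[
\|\partial_x\zeta(t)\|^2=\sum_j\lambda_j|\omega_jm_j|^2|z_{j,1}(t)|^2
\leq C\sum_j\Big|\int_0^te^{i\omega_js}u_1(s)\,ds\Big|^2\leq \frac{2C}{\pi}\|u_1\|_2^2 .
\]
As $\zeta(t)\in H^1_0$, this proves the first bound. Subtracting \eqref{zeta} from \eqref{theta}, we get $r(0)=0$ and
\[
\partial_tr=\big(-i(A-\lambda_1)-u_1B\big)r+F,
\qquad F:=-u_1B\zeta-iu_1^2\mu'^2\theta .
\]
The operator in parentheses is skew-symmetric on $\dom A$, so $\frac{d}{dt}\|r\|^2=2\Re\langle F,r\rangle$. Therefore $\sup_t\|r(t)\|\leq2\int_0^T\|F\|$. This integral is $\OO(\|u_1\|_2^2)$, by the first bound and because $\|\theta\|=1$.
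\end{proof}

For $1\leq p\leq n$, set $Z_p:=\sum_j\nu_j^pc_jz_{j,p}$. Since $\nu_j=\OO(j^4)$, hypothesis (H2) shows that this series converges uniformly and that $Z_p=\OO(\sqrt T\|u_p\|_2)$.

\begin{cor}
The lost coordinate $a:=\langle\theta-\varphi_1,\varphi_K\rangle$ satisfies
\begin{equation}\label{Da}
Da=-iA^1_Ku_1^2-u_1Z_1+\rho,
\qquad\text{with}\quad\|\rho\|_{L^1(0,T)}=\OO(\|u_1\|_2^3).
\end{equation}
\end{cor}

\begin{proof}
Pairing \eqref{theta} with $\varphi_K$ gives $Da=u_1\langle\theta,B\varphi_K\rangle-iu_1^2\langle\mu'^2\theta,\varphi_K\rangle$. Insert $\theta=\varphi_1+\zeta+r$. By \eqref{Bcoef} and (H1), $\langle\varphi_1,B\varphi_K\rangle=0$. By \eqref{Bcoef} and \eqref{zetacoef}, $\langle\zeta,B\varphi_K\rangle=-Z_1$. With \eqref{sumrule}, we obtain the equation in \eqref{Da} for
\[
\rho:=u_1\langle r,B\varphi_K\rangle-iu_1^2\langle\zeta+r,\mu'^2\varphi_K\rangle .
\]
The bound on $\rho$ follows from Proposition~\ref{prop:energy}.
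\end{proof}

\section{The quadratic drift}\label{sec:quad}

\subsection{The corrected coordinate}
Define
\[
V:=a+\sum_{p=1}^{n-1}b_p,
\qquad\text{where}\quad
b_p:=\sum_j\nu_j^pc_j\big(u_{p+1}z_{j,p}-\tfrac12u_{p+1}^2\big).
\]

\begin{prop}\label{prop:V}
One has $V(T)=-iA^n_K\|u_n\|_2^2+\OO\big(T\|u_n\|_2^2+\|u_1\|_2^3\big)$.
\end{prop}

\begin{proof}
Let $1\leq p\leq n-1$. Multiply \eqref{quad} by $\nu_j^pc_j$ and sum over $j$. All the series converge uniformly by (H2), so $b_p$ can be differentiated term by term, and
\[
Db_p=u_pZ_p-u_{p+1}Z_{p+1}-iA^{p+1}_Ku_{p+1}^2 .
\]
When these equations are added to \eqref{Da}, the terms $u_pZ_p$ telescope. Since $A^p_K=0$ for $p<n$, what remains is
\[
DV=-iA^n_Ku_n^2-u_nZ_n+\rho,\qquad V(0)=0 .
\]
Now write $V(T)=\int_0^Te^{-i\omega_K(T-t)}DV(t)\,dt$, and use $e^{-i\omega_K(T-t)}=1+\OO(T)$, $\|u_nZ_n\|_{L^1}=\OO(T\|u_n\|_2^2)$ and the bound on $\rho$.
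\end{proof}

\subsection{The boundary terms}
It remains to compare $V(T)$ with the $K$-th coordinate of the final state. Set
\[
y:=e^{i\lambda_1T}(\psi-\psi_1)(T),\qquad
M:=\sum_{p=1}^n|u_p(T)|+\sqrt T\|u_n\|_2 .
\]

\begin{prop}\label{prop:bdry}
One has $V(T)=\langle y,\varphi_K\rangle+\OO(M^2+\|y\|^2)$. Moreover, there is $\eta_0\in(0,1]$, depending only on $\mu$, $K$ and $n$, such that $\|u_1\|_\infty\leq\eta_0$ implies
\begin{equation}\label{M}
M=\OO\big(\|y\|+\|u_1\|_2^2+\sqrt T\|u_n\|_2\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Value of $V(T)$.} Expanding the exponential in $\theta(T)=e^{-iu_1(T)\mu}(\varphi_1+y)$, we get
\begin{equation}\label{end}
y=\theta(T)-\varphi_1+iu_1(T)\mu\varphi_1+\OO\big(u_1(T)^2+|u_1(T)|\,\|y\|\big).
\end{equation}
Pairing with $\varphi_K$ and using (H1) gives $a(T)=\langle y,\varphi_K\rangle+\OO(M^2+\|y\|^2)$. For $1\leq p<n$, \eqref{iter} gives $|z_{j,p}(T)|\leq\lambda_j^{n-p}M$. Since $|\nu_j|^p\lambda_j^{n-p}=\OO(j^{4n})$, hypothesis (H2) yields $b_p(T)=\OO(M^2)$. This proves the first claim.

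\medskip\noindent
\emph{Step 2: At least $n$ of the $c_j$ are nonzero.} Otherwise, some monic polynomial $P$ of degree $n-1$ vanishes at $\nu_j$ whenever $c_j\neq0$. Then $\sum_j\sigma_jc_jP(\nu_j)=0$. But this sum is $A^n_K$ plus a linear combination of $A^1_K,\dots,A^{n-1}_K$, which contradicts (H2). We can thus fix a set $J$ of $n$ indices such that $m_j\neq0$ for $j\in J$.

\medskip\noindent
\emph{Step 3: Proof of \eqref{M}.} Pair \eqref{end} with $\varphi_j$ and write $\theta-\varphi_1=\zeta+r$. By \eqref{zetacoef} and Proposition~\ref{prop:energy},
\[
m_jz_{j,0}(T)=\OO\big(\|y\|+\|u_1\|_2^2+u_1(T)^2\big).
\]
For $j\in J$, divide by $m_j$ and apply \eqref{iter} with $p=0$:
\[
\sum_{q=1}^n(-i\omega_j)^{q-1}u_q(T)=\OO\big(\|y\|+\|u_1\|_2^2+u_1(T)^2+\sqrt T\|u_n\|_2\big).
\]
The $\omega_j$ are distinct, so this Vandermonde system in $u_1(T),\dots,u_n(T)$ is invertible. As $u_1(T)^2\leq\|u_1\|_\infty M$, there is $C_0=C_0(\mu,K,n)\geq1$ such that
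\[
M\leq C_0\big(\|y\|+\|u_1\|_2^2+\sqrt T\|u_n\|_2+\|u_1\|_\infty M\big).
\]
The choice $\eta_0:=1/(2C_0)$ gives \eqref{M}.
\end{proof}

\section{Proof of the obstructions}\label{sec:proof}

Combine Propositions~\ref{prop:V} and~\ref{prop:bdry}, and recall that $\|u_1\|_2^4\leq\|u_1\|_2^3$. We obtain $C=C(\mu,K,n)>0$ such that, for all $T\in(0,2/\pi]$ and all $u\in L^2(0,T)$ with $\|u_1\|_\infty\leq\eta_0$,
\begin{equation}\label{key}
\Big|\langle y,\varphi_K\rangle+iA^n_K\|u_n\|_2^2\Big|
\leq C\big(T\|u_n\|_2^2+\|u_1\|_2^3+\|y\|^2\big).
\end{equation}
Here $\|y\|=\|(\psi-\psi_1)(T)\|$ and, since $\langle\varphi_1,\varphi_K\rangle$ is real, $\Im\langle y,\varphi_K\rangle=\Im\langle\psi(T),\varphi_Ke^{-i\lambda_1T}\rangle$.

\medskip\noindent
\emph{The cubic term.} For each $T\in(0,2/\pi]$ we have $\|u_1\|_\infty\leq N(u)$, and there is $C_T>0$ such that
\begin{equation}\label{cubic}
\|u_1\|_2^3\leq C_T\,N(u)\,\|u_n\|_2^2 .
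\end{equation}
For $n=1$ this holds with $C_T=1$. For $n\geq2$, we use the Gagliardo--Nirenberg inequality on a bounded interval (\cite{N59}, or \cite[Theorem 5.2]{AF03}): for integers $0<k<\ell$,
\[
\|f^{(k)}\|_2\leq C_{T,\ell}\,\|f\|_{H^\ell(0,T)}^{k/\ell}\,\|f\|_2^{1-k/\ell},
\qquad f\in H^\ell(0,T).
\]
Take $f=u_n$, $k=n-1$ and $\ell=3k$. Then $f^{(k)}=u_1$, and $\|f\|_{H^\ell(0,T)}$ is at most a constant times $\|u\|_{H^{2n-3}(0,T)}$. Cubing gives \eqref{cubic}.

\medskip\noindent
\emph{The drift inequality.} Let $\alpha\in(0,|A^n_K|)$. Set $\kappa:=(|A^n_K|-\alpha)/(2C)$ and $T^*:=\min(2/\pi,\kappa)$. For $T\in(0,T^*)$, set $\eta:=\min(\eta_0,\kappa/C_T)$. If $N(u)\leq\eta$, then \eqref{key} and \eqref{cubic} give
\[
\Big|\Im\langle y,\varphi_K\rangle+A^n_K\|u_n\|_2^2\Big|
\leq(|A^n_K|-\alpha)\|u_n\|_2^2+C\|y\|^2,
\]
and \eqref{drift} follows.

\medskip\noindent
\emph{Failure of STLC.} Fix such $\alpha$, $T$ and $\eta$. For $\delta\in(0,1)$, consider the target
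\[
\psi_f:=\big(\sqrt{1-\delta^2}\,\varphi_1+i\sign(A^n_K)\,\delta\,\varphi_K\big)e^{-i\lambda_1T}.
\]
Whether or not $K=1$, it has norm $1$, satisfies $\|\psi_f-\psi_1(T)\|^2\leq2\delta^2$, and tends to $\psi_1(T)$ in every $H^s_{(0)}$ as $\delta\to0$. If a control with $N(u)\leq\eta$ reached it, \eqref{drift} would give $-\delta\geq-2C\delta^2$, which is false for $\delta<1/(2C)$. Hence no $s$ has the property required in Definition~\ref{def:STLC}. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
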